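\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bn}{\bm{n}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\be}{\bm{e}}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}_\epsilon}
\newcommand{\pSB}{p^{\rm SB}}
\newcommand{\qSB}{q^{\rm SB}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of 3D-1D to 1D convergence]{A short proof of 3D-1D to 1D
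convergence for a thin blood vessel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit two models of Ohm and Strikwerda for perfusion around a thin, curved
blood vessel with a free end: a 3D-1D Darcy--Poiseuille system and its 1D slender
body approximation. Their main theorem bounds the difference of the solutions by
$C\epsilon^{1/2}\abs{\log\epsilon}$, where $\epsilon$ is the maximum radius.
We give a short, self-contained proof under the same hypotheses and in the same
norms. It also improves the rate to $\epsilon\abs{\log\epsilon}^3$.
The 1D equation is analyzed in a single weighted $L^2$ space, where every kernel
remainder is controlled by one positive operator of norm $O(\abs{\log\epsilon})$.
No maximum principle, $L^\infty$ estimate, or cancellation lemma for nearly
singular integrals is needed.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
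\section{Introduction}
We estimate the error made when a thin, permeable blood vessel is replaced by a
line of sources in the surrounding tissue. Such a replacement underlies Green's
function methods for the microcirculation \cite{hsu}. It goes one step further
than 3D-1D models \cite{dangelo,laurino}, which reduce the flow inside the vessel
to one dimension but still require the solution of a PDE outside.

Ohm and Strikwerda \cite{OS,OS2} connect these levels of description for a vessel
whose radius tapers to zero inside the tissue. The main theorem of \cite{OS}
states that their 3D-1D and 1D models differ by
$O(\epsilon^{1/2}\abs{\log\epsilon})$ in the energy norm. The argument builds on
the justification of slender body theory for Stokes flow by Mori, Ohm, and Spirn
\cite{closed_loop,free_ends}, where the line density is prescribed and the error
is $O(\epsilon\abs{\log\epsilon})$. For a blood vessel the density is unknown, and
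its regularity has to be extracted from a degenerate integrodifferential equation.
Related equations for line densities have recently been studied by asymptotic
methods \cite{grebenkov,peng}, but we know of no proof of the theorem other than
the one in \cite{OS}.

That proof uses six integral lemmas, five of them adapted from \cite{free_ends},
followed by three kernel lemmas, a maximum principle, and a coupled system of
$L^2$ and $L^\infty$ estimates. The $L^\infty$ estimates enter because the
boundary residual is bounded through a weighted $C^1$ norm of the density, and
they cost a factor $\epsilon^{-1/2}$. Here we bound the residual through a
weighted $H^1$ norm instead. This removes both the loss and most of the machinery.

\subsection{Vessel geometry}\label{subsec:geom}
The setting is that of \cite{OS}. The tissue fills $\R^3_+=\{z>0\}$. The
centerline is a $C^2$ curve $\X(s)$, $0\le s\le1$, parameterized by arclength,
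with $\X(0)\in\{z=0\}$ and $\X'(0)=\be_z$. For some $c_\Gamma>0$ and
$\kappa_\star<\infty$, it satisfies
\begin{equation}\label{eq:curve}
\abs{\X(s)-\X(t)}\ge c_\Gamma\abs{s-t}\,,\qquad
\X(s)\cdot\be_z\ge c_\Gamma s\,,\qquad \abs{\X''}\le\kappa_\star\,.
\end{equation}
The radius is $\epsilon a(s)$, where $a:[0,1]\to[0,1]$ belongs to $C^2[0,1)$ and
\begin{gather}
\abs{aa'}\le a_\star\,,\quad \abs{a^3a''}\le a_{\star\star}\quad\text{on }[0,1)\,,
\qquad a\ge a_0>0\quad\text{on }[0,1-\delta]\,,\label{eq:astar}\\
\big|a(s)-\sqrt{1-s^2}\big|\le C\epsilon^2\sqrt{1-s^2}
\quad\text{on }(1-\delta,1]\,.\label{eq:spheroidal}
\end{gather}
The function $a$ may depend on $\epsilon$, but the constants, including
$\delta>0$, do not. The vessel $\mc{V}_\epsilon$ is the union of the open disks of
radius $\epsilon a(s)$ centered at $\X(s)$ and normal to $\X'(s)$. Their boundary
circles form the surface $\Gamma_\epsilon$, whose area element is
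$dS=\J(s,\theta)\,d\theta\,ds$. We set
$\Omega_\epsilon=\R^3_+\setminus\overline{\mc{V}_\epsilon}$ and let $\bn$ be the
unit normal pointing out of $\Omega_\epsilon$.

\subsection{The 3D-1D model and its 1D approximation}
Fix conductivities $\eta,\omega>0$ and an inlet pressure $p_0\in\R$. In the 3D-1D
model, the tissue pressure $q(\bx)$ and the vessel pressure $p(s)$ solve
\begin{equation}\label{eq:3D1D}
\begin{aligned}
\Delta q&=0\quad\text{in }\Omega_\epsilon\,,&
\frac{\p q}{\p\bn}&=\frac{\omega}{\epsilon}(p-q)\quad\text{on }\Gamma_\epsilon\,,\\
\int_0^{2\pi}\frac{\p q}{\p\bn}\,\J\,d\theta&=\eta(a^4p_s)_s\quad\text{on }(0,1)\,,
\qquad&
\frac{\p q}{\p\bn}&=0\quad\text{on }\p\Omega_\epsilon\setminus\Gamma_\epsilon\,,
\end{aligned}
\end{equation}
with $p(0)=p_0$ and $q\to0$ at infinity. As in \cite{OS}, the energy spaces are
\begin{align*}
D^{1,2}(\Omega_\epsilon)&=\{g\in L^6(\Omega_\epsilon):\nabla g\in L^2(\Omega_\epsilon)\}\,,&
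\norm{g}_{D^{1,2}}&=\norm{\nabla g}_{L^2}\,,\\
\mc{H}^a&=\{\gamma\in L^2(0,1):a^2\gamma_s\in L^2(0,1)\}\,,&
\norm{\gamma}_{\mc{H}^a}&=\norm{\gamma}_{L^2}+\|a^2\gamma_s\|_{L^2}\,,
\end{align*}
and $\mc{H}^a_0=\{\gamma\in\mc{H}^a:\gamma(0)=0\}$. A solution of \eqref{eq:3D1D}
is a pair $(q,p)\in D^{1,2}\times\mc{H}^a$ with $p(0)=p_0$ for which
\begin{equation}\label{eq:B}
\mc{B}\big((q,p),(g,\gamma)\big):=\int_{\Omega_\epsilon}\nabla q\cdot\nabla g\,d\bx
+\frac{\omega}{\epsilon}\int_{\Gamma_\epsilon}(p-q)(\gamma-g)\,dS
+\eta\int_0^1a^4p_s\gamma_s\,ds
\end{equation}
vanishes for every $(g,\gamma)\in D^{1,2}\times\mc{H}^a_0$.

For the 1D model, fix $\ell$ with $C^{-1}\epsilon^2\le\ell\le C\epsilon^2$ and put
$L=1-\ell$. Writing $\by^*$ for the mirror image of $\by$ in $\{z=0\}$, define
\begin{equation}\label{eq:qSB}
\qSB(\bx)=\frac1{4\pi}\int_0^1\bigg(\frac1{\abs{\bx-\X(Lt)}}
+\frac1{\abs{\bx-\X(Lt)^*}}\bigg)f(t)\,dt\,,\qquad f=\eta\big(a^4\pSB_s\big)_s\,.
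\end{equation}
The pressure $\pSB$ is determined by the integrodifferential equation
\begin{equation}\label{eq:pSB}
-\eta\big(a^4\pSB_s\big)_s+2\pi\omega a\,\pSB
=\omega a\int_0^{2\pi}\qSB\big|_{\Gamma_\epsilon}\,d\theta\,,\qquad \pSB(0)=p_0\,.
\end{equation}

\subsection{Main results}
Throughout, $\epsilon$ is sufficiently small. The constants denoted by $C$ or
implicit in $\lesssim$, $\asymp$, and $O(\cdot)$ depend only on $\eta$, $\omega$,
and the constants in the hypotheses on $\X$, $a$, and $\ell$. We first record that
the 3D-1D problem can be solved.

\begin{theorem}[Solvability of the 3D-1D model \cite{OS}]\label{thm:3d1d}
The system \eqref{eq:3D1D} has exactly one solution
$(q,p)\in D^{1,2}(\Omega_\epsilon)\times\mc{H}^a$.
\end{theorem}
The standard proof is included in Appendix \ref{sec:app}.

Scalar functions on $(0,1)$, including $a$, will be extended evenly to $I=(-1,1)$.
We work with
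\begin{equation}
H=L^2\Big(I,\frac{ds}{a(s)}\Big)\,,\qquad \D=\sigma(s)\frac{d}{ds}\,,\qquad
\sigma(s)=1-s^2\,.
\end{equation}
The norm and inner product of $H$ are written $\norm{\cdot}$ and
$\langle\cdot,\cdot\rangle$. Let $W$ consist of those $h\in H$ which are locally
absolutely continuous in $I$ and have $\D h\in H$.

\begin{theorem}[Weighted $L^2$ estimates for the 1D model]\label{thm:pSB}
Equation \eqref{eq:pSB} has exactly one solution $\pSB\in\mc{H}^a$ with $f\in H$.
The function $u=f/a$ belongs to $W$, and
\begin{equation}\label{eq:1Dests}
\norm{f}+\|\pSB\|\le C\abs{p_0}\,,\qquad
\norm{u}+\norm{\D u}\le C\abs{\log\epsilon}^2\abs{p_0}\,.
\end{equation}
\end{theorem}
This is the solution class used in \cite{OS}. We prove Theorem \ref{thm:pSB} in
section \ref{sec:pSB}, after collecting three elementary estimates in section
\ref{sec:prelim}. Our main result is the following.

\begin{theorem}[3D-1D to 1D convergence]\label{thm:main}
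Let $\X$ and $a$ be as in section \ref{subsec:geom}, let $(q,p)$ solve
\eqref{eq:3D1D}, and let $(\qSB,\pSB)$ solve \eqref{eq:qSB}--\eqref{eq:pSB}. Then
\begin{equation}\label{eq:main}
\begin{aligned}
\|\qSB-q\|_{D^{1,2}(\Omega_\epsilon)}
&+\epsilon^{-1/2}\|(\pSB-p)-(\qSB-q)\|_{L^2(\Gamma_\epsilon)}\\
&+\|\pSB-p\|_{\mc{H}^a}\le C\epsilon\abs{\log\epsilon}^3\abs{p_0}\,.
\end{aligned}
\end{equation}
In particular, the left side is at most
$C\epsilon^{1/2}\abs{\log\epsilon}\abs{p_0}$, which is \cite[Theorem 1.3]{OS}.
\end{theorem}
The residuals are computed in section \ref{sec:residual}, and the proof is
completed in section \ref{sec:error}. We have not tried to optimize the power of
the logarithm. The $L^\infty$ bounds of \cite[Theorem 1.2]{OS}, which are also
used in \cite{OS2}, are neither needed nor reproved here.

\subsection{Relation to the earlier proof}
No lemma of \cite{OS} or \cite{free_ends} is assumed, but we keep their outline of
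a residual bound followed by an energy estimate. From \cite{OS} we also take the
reflection across the wall, the weight $1/a$, and the idea of using near-positivity
of the integral operator twice, once for the equation and once for its derivative.
The simplification comes from three steps.
\begin{enumerate}
\item Near-positivity follows from a pointwise comparison with a superposition of
Gaussian kernels, a device going back to Schoenberg \cite{schoenberg}. The
comparison kernel is a symmetrized variant of one used by Andersson et al.\
\cite{andersson}, who determined the sign of their operator for a straight periodic
fiber. The same comparison controls the angular variation of $\qSB$.
\item Regularity follows from a commutator with $\D$. Differentiating along a vector
field that vanishes at the endpoints is a standard technique. Here it takes the
place of \cite[Lemmas 3.2 and 3.3]{OS}, which move the derivative and the weight
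separately. When they are moved together, the remainder is bounded by a multiple of
the original kernel, and the estimate closes in $H$.
\item The flux through $\Gamma_\epsilon$ is evaluated by one integration by parts,
whose error is again bounded in $H$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary estimates}\label{sec:prelim}
By \eqref{eq:astar} and \eqref{eq:spheroidal}, on $I$ we have
\begin{equation}\label{eq:afacts}
a^2\asymp\sigma\,,\qquad |(a^2)'|\lesssim1\,,\qquad \abs{\D a}\lesssim a\,.
\end{equation}
In particular $L^\infty(I)\subset H\subset L^2(I)$. If $h\in W$, then
$|(a^2h)'|\lesssim\abs{h}+\abs{\D h}$ is integrable, so $a^2h$ has limits at
$\pm1$. These limits vanish, because $h$ is integrable and $a^{-2}$ is not. The
same reasoning applies to $\sigma h$. Thus
\begin{equation}\label{eq:vanish}
h\in W\quad\Longrightarrow\quad a^2h\text{ and }\sigma h
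\text{ are absolutely continuous on $[-1,1]$ and vanish at $\pm1$.}
\end{equation}

\subsection{Distances along the vessel}
Set $\Y(s)=\X(s)$ and $\Y(-s)=\X(s)^*$ for $s\ge0$. Since $\X'(0)=\be_z$ and
$\X''(0)\perp\be_z$, the curve $\Y$ is $C^2$. By \eqref{eq:curve},
$\abs{\Y(s)-\Y(t)}\ge c_\Gamma\abs{s-t}$ on $[-1,1]$; for $s,t$ of opposite signs,
compare the $z$-coordinates. Let $\be_1,\be_2$ be a parallel orthonormal frame
normal to $\Y$ \cite{bishop}. Then $\be_r=\cos\theta\,\be_1+\sin\theta\,\be_2$
satisfies $\p_s\be_r=-\widehat\kappa\,\Y'$, where $\widehat\kappa=\Y''\cdot\be_r$.
The surface $\Gamma_\epsilon$ is parameterized by
$\Y(s)+\epsilon a(s)\be_r(s,\theta)$, $s\ge0$, and the cross product of its tangent
vectors gives
$\J\bn=-\epsilon a(1-\epsilon a\widehat\kappa)\be_r+\epsilon^2aa'\,\Y'$. Hence
\begin{equation}\label{eq:normal}
\J\bn=-\epsilon a\,\be_r+O(\epsilon^2)\,,\qquad \J=\epsilon a+O(\epsilon^2)\,,
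\qquad \J\ge\tfrac12\epsilon a\,.
\end{equation}
On this surface, \eqref{eq:qSB} reads
\begin{equation}\label{eq:qR}
\qSB(s,\theta)=\frac1{4\pi}\int_I\frac{f(t)}{\abs{\bR}}\,dt\,,\qquad
\bR(s,t,\theta)=\Y(s)-\Y(Lt)+\epsilon a(s)\be_r(s,\theta)\,.
\end{equation}
We consider $\bR$ for all $s,t\in I$. With $b=\sqrt{a^2+\epsilon^2}$, we compare
its length with $r,\wt r>0$ defined by
\begin{equation}
r^2=(s-t)^2+\epsilon^2b(s)^2\,,\qquad
\wt r^{\,2}=\abs{\Y(s)-\Y(t)}^2+\tfrac12\epsilon^2\big(b(s)^2+b(t)^2\big)\,.
\end{equation}
Note that $\abs{s-t}$, $\epsilon b(s)$, and $\epsilon^2$ are all at most $r$, and
that $r\lesssim1$. Since $a^2$ is Lipschitz, it follows that
\begin{equation}\label{eq:ab}
|b(s)^2-a(t)^2|\lesssim r\,,\qquad \epsilon a(t)\le\epsilon b(t)\lesssim r\,.
\end{equation}
Our expansions will have errors of size $E$, where
\begin{equation}\label{eq:E}
E:=\frac{\epsilon}{r}+\frac{\epsilon^2}{r^2}\,,\qquad\text{so that}\qquad
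\big(a(s)+a(t)\big)E\lesssim\frac{\epsilon}{r}\,.
\end{equation}

\begin{lemma}[Comparison of distances]\label{lem:dist}
We have $\abs{\bR}\asymp r\asymp\wt r$ and $\abs{\bR}^{-1}=\wt r^{\,-1}+O(E)$.
\end{lemma}
\begin{proof}
The bound $\abs{\bR}\lesssim r$ is immediate, and $\wt r\asymp r$ follows from
\eqref{eq:ab}. Taylor's theorem gives
\begin{equation}\label{eq:cross}
\abs{\be_r(s,\theta)\cdot(\Y(s)-\Y(\tau))}\le\tfrac12\kappa_\star(s-\tau)^2\,,
\end{equation}
so $\abs{\bR}^2\ge(c_\Gamma^2-\epsilon\kappa_\star)(s-Lt)^2+\epsilon^2a(s)^2$.
Since $\ell\le\abs{s-Lt}+(1-\abs{s})$, either $\abs{s-Lt}\ge\ell/2$ or
$a(s)^2\gtrsim\ell$. In both cases $\abs{\bR}\gtrsim\epsilon^2$. Together with
$\abs{s-t}\le\abs{s-Lt}+\ell$, these bounds show that $\abs{\bR}\gtrsim r$.

Next, square $\bR=\Y(s)-\Y(t)+\epsilon a(s)\be_r+O(\epsilon^2)$. By
\eqref{eq:cross} and the Lipschitz bound for $a^2$,
\[
\abs{\bR}^2=\abs{\Y(s)-\Y(t)}^2+\epsilon^2a(s)^2+O(\epsilon r^2+\epsilon^2r)
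=\wt r^{\,2}+O(r^3E)\,.
\]
Dividing $\wt r^{\,2}-\abs{\bR}^2$ by
$\abs{\bR}\,\wt r\,(\abs{\bR}+\wt r)\asymp r^3$ finishes the proof.
\end{proof}

\subsection{Two integral lemmas}
The first lemma is a case of Hardy's inequalities \cite[Chapter IX]{HLP}.

\begin{lemma}[Hardy inequalities]\label{lem:hardy}
For $\beta\in\{0,1\}$, the operators $h\mapsto a(s)^{-2}\int_s^1h\,dt$ and
$h\mapsto\int_0^sa^{-2}h\,dt$ are bounded on $L^2((0,1),a^{-\beta}ds)$, uniformly
in $\epsilon$. In particular,
\begin{equation}\label{eq:poincare}
\norm{\gamma}_{L^2(0,1)}\lesssim\|a^2\gamma_s\|_{L^2(0,1)}
\qquad\text{for }\gamma\in\mc{H}^a_0\,.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $h\ge0$. Regard $h$ as a function of $x=1-s\asymp a^2$, extended by
zero to $x>1$. The two operators are comparable to
$\int_0^1h(\lambda x)\,d\lambda$ and
$\int_1^\infty h(\lambda x)\,d\lambda/\lambda$. Dilation by $\lambda$ has norm
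$\lambda^{\beta/4-1/2}$ on $L^2((0,\infty),x^{-\beta/2}dx)$, so both are bounded
by Minkowski's inequality.
\end{proof}

Any integral operator with kernel $O(1/r)$ is dominated by a multiple of
\begin{equation}
Mh(s)=\int_I\frac{\abs{h(t)}}{\abs{s-t}+\epsilon^2}\,dt\,.
\end{equation}
The second lemma is Schur's test for this operator.

\begin{lemma}[Logarithmic bound]\label{lem:M}
For $h\in H$, we have $\norm{Mh}\lesssim\abs{\log\epsilon}\norm{h}$.
\end{lemma}
\begin{proof}
Clearly $M1\lesssim\abs{\log\epsilon}$. We claim that also
$M(1/a)\lesssim\abs{\log\epsilon}/a$. The set where $\sigma(t)\ge\sigma(s)/2$
contributes at most $C\abs{\log\epsilon}/a(s)$. On its complement,
$\abs{s-t}\ge\sigma(s)/4$ and $\abs{t}>\abs{s}$, so the contribution is at most
$C\sigma(s)^{-1}\int_{\abs{s}}^1(1-t)^{-1/2}dt\lesssim1/a(s)$. This proves the
claim. By Cauchy--Schwarz, $(Mh)^2\le M1\cdot M(h^2)$. Since the kernel is
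symmetric,
\[
\norm{Mh}^2\lesssim\abs{\log\epsilon}\int_Ih^2\,M(1/a)\,dt
\lesssim\abs{\log\epsilon}^2\norm{h}^2\,.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for the 1D equation}\label{sec:pSB}
Let $\alpha=2\pi\omega a$, and define
\begin{equation}
Kh(s)=\int_Ik(s,t)h(t)\,dt\,,\qquad
k(s,t)=\frac1{8\pi^2}\int_0^{2\pi}\frac{d\theta}{\abs{\bR}}\,.
\end{equation}
Then $Kf$ is the angular mean of $\qSB$ on $\Gamma_\epsilon$, and \eqref{eq:pSB}
becomes
\begin{equation}\label{eq:feq}
f=\alpha\,(\pSB-Kf)\,.
\end{equation}
Reflection in the wall shows that $k(-s,-t)=k(s,t)$, so $K$ preserves even
functions. By Lemmas \ref{lem:dist} and \ref{lem:M},
\begin{equation}\label{eq:Kbd}
\norm{Kh}\lesssim\abs{\log\epsilon}\norm{h}\,.
\end{equation}

\subsection{Kernel lemmas}
We need two further properties of $K$. Neither requires $h$ to be even.

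\begin{lemma}[Coercivity]\label{lem:coercive}
For $h\in H$, we have $\langle h+\alpha Kh,h\rangle\ge\frac12\norm{h}^2$.
\end{lemma}

\begin{lemma}[Commutator bound]\label{lem:comm}
The operator $K$ maps $H$ into $W$. For $h\in W$, we have
$\norm{\D Kh-K\D h}\lesssim\abs{\log\epsilon}\norm{h}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:coercive}]
Write $1/\wt r=\frac{2}{\sqrt\pi}\int_0^\infty e^{-\lambda^2\wt r^{\,2}}d\lambda$
and set $h_\lambda=e^{-\lambda^2\epsilon^2b^2/2}h$. Since $\wt r\ge\epsilon^2$ and
$h\in L^1$, Fubini's theorem gives
\[
\int_I\int_I\frac{h(s)h(t)}{\wt r}\,dt\,ds
=\frac2{\sqrt\pi}\int_0^\infty\int_I\int_Ie^{-\lambda^2\abs{\Y(s)-\Y(t)}^2}
h_\lambda(s)h_\lambda(t)\,dt\,ds\,d\lambda\,.
\]
This is nonnegative: by the Fourier representation of the Gaussian, the inner
double integral equals
$\pi^{-3/2}\int_{\R^3}e^{-\abs{\bm\xi}^2}
\big|\int_Ie^{2i\lambda\bm\xi\cdot\Y}h_\lambda\,ds\big|^2d\bm\xi$.
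By Lemma \ref{lem:dist} and \eqref{eq:E}, the kernels $k$ and $1/(4\pi\wt r)$
differ by $O\big(\epsilon/(a(s)r)\big)$. Lemma \ref{lem:M} therefore yields
\begin{equation}\label{eq:nearpos}
\int_Ih\,Kh\,ds\ge-C\epsilon\langle\abs{h},Mh\rangle
\ge-C\epsilon\abs{\log\epsilon}\norm{h}^2\,.
\end{equation}
As $\langle\alpha Kh,h\rangle=2\pi\omega\int_Ih\,Kh\,ds$, the lemma follows for
small $\epsilon$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:nearpos} contains \cite[Lemma 3.1]{OS}, with
$\epsilon\abs{\log\epsilon}$ in place of its square root. The proof given there
infers that a symmetric kernel $P$ is positive definite from
$P(s,t)\le\sqrt{P(s,s)P(t,t)}$. That inequality alone does not suffice: the matrix
with rows $(1,1,0)$, $(1,1,1)$, $(0,1,1)$ satisfies it and has determinant $-1$.
The Gaussian representation avoids this step.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:comm}]
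The vector $\bR$ is locally Lipschitz in $s$, and is $C^1$ for $s\neq0$. Since
$\abs{\sigma(s)\p_s\bR}\lesssim1$ and $\abs{\bR}\gtrsim\epsilon^2$, the kernels
$k$ and $\sigma(s)\p_sk$ are bounded for fixed $\epsilon$. Thus $Kh\in W$ whenever
$h\in H\subset L^1$.

For $h\in W$, we integrate by parts in $K\D h$. By \eqref{eq:vanish} there are no
boundary terms, and
\begin{equation}\label{eq:comm}
(\D Kh-K\D h)(s)=\int_I\big[\sigma(s)\p_sk+\sigma(t)\p_tk+\sigma'(t)k\big]h(t)\,dt\,.
\end{equation}
Now
\[
\big(\sigma(s)\p_s+\sigma(t)\p_t\big)\bR
=\big[\sigma(s)\Y'(s)-L\sigma(t)\Y'(Lt)\big]+\epsilon\,\D(a\be_r)\,.
\]
The bracket is $O(\abs{s-t}+\ell)$ because $\sigma$ and $\Y'$ are Lipschitz. The
last term is $O(\epsilon a(s))$ by \eqref{eq:afacts}. The right side is thus
$O(r)$, and so $(\sigma(s)\p_s+\sigma(t)\p_t)\abs{\bR}^{-1}=O(1/r)$. Hence the
kernel in \eqref{eq:comm} is $O(1/r)$, and Lemma \ref{lem:M} applies.
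\end{proof}

\subsection{Proof of Theorem \ref{thm:pSB}}
We take $f$ as the unknown. For even $f\in H$, define
\[
Tf(s)=\frac1\eta\int_0^{\abs{s}}\frac1{a(\tau)^4}\int_\tau^1f(t)\,dt\,d\tau\,.
\]
Lemma \ref{lem:hardy} with $\beta=1$ gives
\begin{equation}\label{eq:Tbd}
\norm{Tf}+\norm{\D Tf}\lesssim\norm{f}\,.
\end{equation}
The function $\pSB=p_0-Tf$ is the only element of $\mc{H}^a$ with $\pSB(0)=p_0$
and $\eta(a^4\pSB_s)_s=f$. Indeed, any other constant of integration would add a
nonzero multiple of $a^{-2}\notin L^2$ to $a^2\pSB_s$. Moreover,
\begin{equation}\label{eq:Tweak}
\eta\int_0^1a^4(Tf)_s\gamma_s\,ds=\int_0^1f\gamma\,ds
\qquad\text{for }\gamma\in\mc{H}^a_0
\end{equation}
by Fubini's theorem, which applies because $\int_0^t\abs{\gamma_s}ds\in L^2(0,1)$
by Lemma \ref{lem:hardy}. Taking $\gamma=Tf$ shows that
$\langle\alpha Tf,f\rangle\ge0$.

By \eqref{eq:feq}, the 1D problem is therefore equivalent to
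\[
f+\alpha Kf+\alpha Tf=\alpha p_0
\]
in the even subspace of $H$. The operator on the left is bounded, and by Lemma
\ref{lem:coercive} it is coercive with constant $\frac12$. The Lax--Milgram lemma
provides a unique solution, and with \eqref{eq:Tbd} we obtain
\begin{equation}\label{eq:basic}
\norm{f}+\|\pSB\|+\|\D\pSB\|\lesssim\abs{p_0}\,.
\end{equation}

By Lemma \ref{lem:comm}, $u=2\pi\omega(\pSB-Kf)$ lies in $W$. So does $f=au$, by
\eqref{eq:afacts}. We may thus apply $\D$ to \eqref{eq:feq}, which gives
\[
\D f+\alpha K\D f=\frac{\D a}{a}\,f+\alpha\,\D\pSB-\alpha\,(\D Kf-K\D f)\,.
\]
By \eqref{eq:afacts}, \eqref{eq:basic}, and Lemma \ref{lem:comm}, the right side
has norm $O(\abs{\log\epsilon}\abs{p_0})$. Lemma \ref{lem:coercive} then implies
$\norm{\D f}\lesssim\abs{\log\epsilon}\abs{p_0}$. Using \eqref{eq:Kbd} and Lemma
\ref{lem:comm} once more, we find
\[
\norm{Kf}+\norm{\D Kf}\lesssim\abs{\log\epsilon}\big(\norm{f}+\norm{\D f}\big)
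\lesssim\abs{\log\epsilon}^2\abs{p_0}\,.
\]
Together with \eqref{eq:basic}, this proves \eqref{eq:1Dests}. \hfill\qedsymbol

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Residuals of the 1D approximation}\label{sec:residual}
We next show that both sides of the Robin condition in \eqref{eq:3D1D}, evaluated
at $(\qSB,\pSB)$ and multiplied by $\J$, are close to $f/2\pi$.

\begin{lemma}[Weighted residual bound]\label{lem:residual}
The functions
\[
\mc{R}_1=\J\frac{\p\qSB}{\p\bn}-\frac{f}{2\pi}\,,\qquad
\mc{R}_2=\frac\omega\epsilon\J\,(\pSB-\qSB)-\frac{f}{2\pi}
\]
on $\Gamma_\epsilon$ satisfy
\[
\bigg(\int_0^1\int_0^{2\pi}\frac{\mc{R}_1^2+\mc{R}_2^2}{a(s)}\,d\theta\,ds\bigg)^{1/2}
\lesssim\epsilon\abs{\log\epsilon}^3\abs{p_0}\,.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:M} and Theorem \ref{thm:pSB}, it suffices to prove the pointwise
bounds
\begin{equation}\label{eq:pointwise}
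\abs{\mc{R}_1}\lesssim\epsilon\big(\abs{u}+Mu+M(\D u)\big)\,,\qquad
\abs{\mc{R}_2}\lesssim\epsilon\big(|\pSB|+Mf\big)\,.
\end{equation}

We start with $\mc{R}_2$. By \eqref{eq:feq},
\[
\mc{R}_2=\omega\big(\epsilon^{-1}\J-a\big)(\pSB-\qSB)+\omega a\,(Kf-\qSB)\,.
\]
The first term is $O(\epsilon|\pSB|+\epsilon Mf)$ by \eqref{eq:normal} and
$|\qSB|\lesssim Mf$. Since $\wt r$ does not depend on $\theta$, Lemma
\ref{lem:dist} shows that $\abs{\bR}^{-1}$ differs from its angular mean by $O(E)$.
By \eqref{eq:E}, the second term is then $O(\epsilon Mf)$.

For $\mc{R}_1$, differentiating \eqref{eq:qSB} gives
\begin{equation}\label{eq:flux}
4\pi\J\frac{\p\qSB}{\p\bn}=\int_IN\,a(t)u(t)\,dt\,,\qquad
N=\frac{-\J\bn\cdot\bR}{\abs{\bR}^3}\,.
\end{equation}
In the rest of the proof, $b$ means $b(s)$. From \eqref{eq:normal} and the
expansion $\bR=(s-t)\Y'(s)+\epsilon a(s)\be_r+O(r^2+\epsilon^2)$, we have
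\[
-\J\bn\cdot\bR=\epsilon^2b^2+O(\epsilon r^2+\epsilon^2r)\,,\qquad
\abs{\bR}^2=r^2+O(r^3+\epsilon^2r)\,.
\]
As $\abs{\bR}\asymp r$, the second relation implies
$\abs{\bR}^{-3}=r^{-3}+O(r^{-2}+\epsilon^2r^{-4})$. Since
$\epsilon^2b^2\lesssim\min\{\epsilon r,r^2\}$, it follows that
$N=\epsilon^2b^2/r^3+O(E)$. In addition,
$a(t)\abs{b-a(t)}\le|b^2-a(t)^2|\lesssim r$ by \eqref{eq:ab}. Using \eqref{eq:E}
and $\epsilon b\le r$, we arrive at
\begin{equation}\label{eq:N}
N\,a(t)=\frac{\epsilon^2b}{r^3}\,a(t)^2+O\Big(\frac\epsilon r\Big)\,.
\end{equation}

Let $F=a^2u$. By \eqref{eq:vanish}, $F(\pm1)=0$, and hence
$\int_I\sgn(s-t)F'(t)\,dt=2F(s)$. Since
\[
\p_t\,\frac{t-s}{r}=\frac{\epsilon^2b^2}{r^3}\qquad\text{and}\qquad
\Big|\frac{s-t}{r}-\sgn(s-t)\Big|\le\frac{\epsilon b}{r}\,,
\]
an integration by parts yields
\begin{equation}\label{eq:IBP}
\int_I\frac{\epsilon^2b}{r^3}F(t)\,dt=\frac1b\int_I\frac{s-t}{r}F'(t)\,dt
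=\frac{2F(s)}{b}+O\big(\epsilon M(F')\big)\,.
\end{equation}
Finally, $\abs{F'}\lesssim\abs{u}+\abs{\D u}$, and at the point $s$ we have
$\abs{F/b-f}=\frac ab(b-a)\abs{u}\le\epsilon\abs{u}$. Inserting \eqref{eq:N} and
\eqref{eq:IBP} into \eqref{eq:flux} gives the first bound in \eqref{eq:pointwise}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Error estimate}\label{sec:error}
It remains to insert the 1D solution into the weak form of the 3D-1D system.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sources in \eqref{eq:qSB} lie at a positive distance from $\Omega_\epsilon$,
so $\qSB$ is harmonic near $\overline{\Omega_\epsilon}$. It is even in $z$, and at
infinity $\qSB$ and $\nabla\qSB$ decay at least like $\abs{\bx}^{-1}$ and
$\abs{\bx}^{-2}$. In particular,
\[
(g,\gamma):=(\qSB-q,\ \pSB-p)\in D^{1,2}(\Omega_\epsilon)\times\mc{H}^a_0\,.
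\]
Green's formula and \eqref{eq:Tweak} give
\[
\int_{\Omega_\epsilon}\nabla\qSB\cdot\nabla g\,d\bx
=\int_{\Gamma_\epsilon}g\,\frac{\p\qSB}{\p\bn}\,dS\,,\qquad
\eta\int_0^1a^4\pSB_s\gamma_s\,ds=-\int_0^1f\gamma\,ds\,.
\]
There is no contribution from infinity: since $g\in L^6$, a cutoff at
$\abs{\bx}\sim\rho$ produces an error of order $\rho^{-1/2}$.

Set $\mc{E}^2=\mc{B}\big((g,\gamma),(g,\gamma)\big)$ with $\mc{E}\ge0$. Because
$\mc{B}\big((q,p),(g,\gamma)\big)=0$, we obtain
\begin{align*}
\mc{E}^2=\mc{B}\big((\qSB,\pSB),(g,\gamma)\big)
&=\int_0^1\int_0^{2\pi}\Big[\Big(\mc{R}_1+\frac f{2\pi}\Big)g
+\Big(\mc{R}_2+\frac f{2\pi}\Big)(\gamma-g)-\frac f{2\pi}\gamma\Big]d\theta\,ds\\
&=\int_0^1\int_0^{2\pi}\big[\mc{R}_1\gamma+(\mc{R}_2-\mc{R}_1)(\gamma-g)\big]\,d\theta\,ds\,.
\end{align*}
By \eqref{eq:poincare} and the inequality $a\le2\J/\epsilon$ from
\eqref{eq:normal},
\[
\int_0^1\int_0^{2\pi}a\,\big[\gamma^2+(\gamma-g)^2\big]\,d\theta\,ds\lesssim\mc{E}^2\,.
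\]
Cauchy--Schwarz and Lemma \ref{lem:residual} now give
$\mc{E}^2\lesssim\epsilon\abs{\log\epsilon}^3\abs{p_0}\,\mc{E}$. By \eqref{eq:B}
and \eqref{eq:poincare}, the left side of \eqref{eq:main} is at most $C\mc{E}$,
which proves the theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Solvability of the 3D-1D system}\label{sec:app}
We first check that the domain is Lipschitz, which also justifies the use of traces
and of Green's formula above. Prolong $\Y$ slightly as a $C^2$ curve. In the $C^1$
coordinates $(s,y)\mapsto\Y(s)+y_1\be_1+y_2\be_2$, the vessel and its mirror image
form the set $\abs{y}<\epsilon a(s)$. Its boundary is Lipschitz away from the tips,
and $\Gamma_\epsilon$ meets the wall transversally. Near $s=1$, put $x=1-s$ and
$w=a^2-\sigma$. By \eqref{eq:astar} and \eqref{eq:spheroidal},
$\abs{w}\lesssim\epsilon^2x$ and $\abs{w''}\lesssim1/x$. Taylor's formula with step
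$\epsilon x$ then gives $\abs{w'}\lesssim\epsilon$. Hence $(a^2)'\le-1$ near $s=1$,
and the surface $\abs{y}^2=\epsilon^2a(s)^2$ is a $C^1$ graph over $y$ there.

Even reflection thus turns $\Omega_\epsilon$ into an exterior Lipschitz domain.
The Sobolev and trace inequalities on such a domain \cite[Chapter II]{galdi} give
\[
\norm{g}_{L^6(\Omega_\epsilon)}+\norm{g}_{L^2(\Gamma_\epsilon)}
\le C_\epsilon\norm{\nabla g}_{L^2(\Omega_\epsilon)}
\qquad\text{for }g\in D^{1,2}(\Omega_\epsilon)\,,
\]
where the dependence of $C_\epsilon$ on $\epsilon$ plays no role. Therefore
$D^{1,2}\times\mc{H}^a_0$ is complete and $\mc{B}$ is bounded on it. By
\eqref{eq:poincare}, $\mc{B}$ is also coercive. The Lax--Milgram lemma gives a
unique $(q,p-p_0)\in D^{1,2}\times\mc{H}^a_0$ with
\[
\mc{B}\big((q,p-p_0),(g,\gamma)\big)
=-\frac{\omega p_0}{\epsilon}\int_{\Gamma_\epsilon}(\gamma-g)\,dS
\qquad\text{for all }(g,\gamma)\in D^{1,2}\times\mc{H}^a_0\,.
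\]
This is Theorem \ref{thm:3d1d}. \hfill\qedsymbol

\end{document}
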